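\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\mbox{\rule{1ex}{1.4ex}}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\C{\mathcal{C}}
\def\W{\mathcal{W}}
\def\co{{\rm co}\,}
\newtheorem{remark}{\itshape Remark}[section]
\newtheorem{prop}{\itshape Proposition}[section]
\newtheorem{corollary}{\itshape Corollary}[section]
\newtheorem{theorem}{\itshape Theorem}[section]
\newtheorem{lem}{\itshape Lemma}[section]
\newtheorem{as}{Assumption}
\newtheorem{definition}{\itshape Definition}[section]

\title{\LARGE\bf Invariance Principles for Generic Switched Systems under Arbitrary Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study switched nonlinear systems with weak Lyapunov functions when no dwell time is imposed on the switching signal. We prove an invariance principle that locates limit sets by means of finitely many derivatives of the data. From it we deduce that, for almost every choice of the damping, convergence requires neither a dwell time nor an observability hypothesis, provided that each subsystem has more damping channels than the dimension of the index set. This count is sharp. For finitely many subsystems one channel each is enough, whatever the dimension of the state. For linear subsystems that share their dampers, we give a necessary and sufficient combinatorial condition for generic exponential stability under arbitrary switching.
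\end{abstract}

\section{Introduction}
Many switched systems have an energy that no subsystem can increase, but that each subsystem dissipates through only a few channels. Such a weak Lyapunov function gives stability at once. Convergence calls for some version of LaSalle's invariance principle \cite{LaSalle}, and here a difficulty appears: fast switching may hold the state near the set where nothing is dissipated, even if every subsystem is asymptotically stable. The usual extensions of the principle therefore restrict the switching signal. Hespanha \cite{Hespanha} treated linear systems with a persistent dwell time, and Bacciotti and Mazzi \cite{BM} treated nonlinear systems with a dwell time. Average dwell times were considered by Mancilla-Aguilar and Garc\'{\i}a \cite{MG06} and by Goebel {\em et al.} \cite{GST}. In \cite{MG}, which is our starting point, Mancilla-Aguilar and Garc\'{\i}a allowed a compact index set and combined the average dwell time with state-dependent, logical and ergodicity constraints. The convergence criteria in these works rest on two hypotheses: a restriction on the timing of the switchings, and an observability-like condition on the dissipation.

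Less is known when the first hypothesis is dropped. Serres {\em et al.} \cite{SVR}, Balde and Jouan \cite{BJ} and Jouan and Naciri \cite{JN} gave sufficient conditions in terms of the sets where the dissipation vanishes. Balde {\em et al.} \cite{BJN} reduced the stability of a pair of matrices to the uniform observability of a bilinear system, and nonlinear criteria based on limiting systems appear in \cite{MG18,Lee}. These reductions lead to control systems with arbitrary measurable inputs, which are hard to analyze. Indeed, stability under arbitrary switching is NP-hard to decide even for matrices with $A_\gamma+A_\gamma^T\le0$ \cite{GO}. It has thus remained unclear whether restrictions on the switching are needed for most systems or only for exceptional ones.

In this paper we show that the answer is given by a count. The simplest instance is
\begin{equation}\label{simple}
\dot x=(S_\sigma-c_\sigma c_\sigma^T)x,\qquad S_\gamma^T=-S_\gamma,\quad c_\gamma\in\R^n,\quad \gamma=1,\dots,m .
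\end{equation}
Each mode dissipates $|x|^2$ through a single channel. We prove that, for all $n$ and $m$, system (\ref{simple}) is exponentially stable under arbitrary switching unless its coefficients lie in an algebraic hypersurface. To our knowledge this is new even for $m=2$. More generally, let the index set lie in a manifold of dimension $r$ and let each subsystem have $p$ damping channels. Then:
\begin{itemize}
\item Theorem \ref{inv} is an invariance principle for arbitrary signals. It replaces conditions over all measurable inputs by equations in finitely many Taylor coefficients.
\item If $p>r$, Theorem \ref{conv} gives convergence for almost every damping. The undamped dynamics is an arbitrary smooth one, and multiple Lyapunov functions are allowed. Neither of the two hypotheses above is assumed.
\item If $p>r$, Theorem \ref{guas} shows that, for almost every damping, uniform asymptotic stability is equivalent to the absence of nonzero equilibria of the convex combinations of the subsystems.
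\item Theorem \ref{lin} gives generic exponential stability of linear systems for $p>r$, and shows that it fails on an open set for $p\le r$.
\item Theorem \ref{hall} settles the case of $m$ linear subsystems that share dampers. For $n\ge m$, exponential stability under arbitrary switching is generic if and only if each subsystem can be assigned one of its dampers, with no damper assigned twice.
\end{itemize}

The count goes back to the theory of generic observability \cite{Aeyels,GK,BJ98}. Gauthier and Kupka \cite{GK} proved that systems with more outputs than inputs are generically observable, and passed from smooth to measurable inputs for analytic systems. Repeated differentiation along measurable controls is also used in \cite{CJT}. Those results do not apply here. Fast switching mixes up to $n+1$ modes, the active outputs change with the mixture on sets of times that are merely measurable, and dissipative systems, in particular linear ones, are not generic in the spaces considered there. Our main tool is Lemma \ref{formal}, which states that measurable solutions of a smooth differential-algebraic equation give rise to formal power series solutions at almost every time.

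Section 2 fixes the notation. Section 3 proves the invariance principle and its generic forms, and Section 4 applies them to convergence and stability. Conclusions are drawn in Section 5, and Lemma \ref{formal} is proved in the Appendix.

\section{Basic definitions}
Smooth means $C^\infty$, and manifolds are second countable. A function is {\em flat} at a point if it vanishes there with all its derivatives.

Let $P$ be an $r$-dimensional submanifold of some $\R^\nu$ and let the index set $\Gamma\subset P$ be compact. Finite index sets correspond to $r=0$. We consider
\begin{equation}\label{ss}
\dot x=f(x,\sigma),\qquad y=h(x,\sigma),
\end{equation}
where $f:\R^n\times P\to\R^n$ is continuous and $h:\R^n\times P\to\R^p$ is smooth. We suppose that a smooth map $g$ is given such that
\[
f(\xi,\gamma)=g(\xi,\gamma)\quad\mbox{whenever}\quad h(\xi,\gamma)=0 .
\]
One may take $g=f$ if $f$ is smooth. In the applications, $|h|^2$ is the dissipated power and $g$ is the undamped dynamics.

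A {\em switching signal} is a right-continuous map $\sigma:[0,\infty)\to\Gamma$ that is constant between jumps and has finitely many jumps in bounded intervals. No other restriction is imposed. A {\em trajectory} is a pair $(x,\sigma)$ that solves (\ref{ss}). It is {\em precompact} if $x$ is defined and bounded on $[0,\infty)$. In that case the $\omega$-limit set $\Omega(x)$ is nonempty, compact and connected. We write $x\to M$ if the distance from $x(t)$ to $M$ tends to $0$.

The system is {\em globally uniformly asymptotically stable} (GUAS) if $|x(t)|\le\beta(|x(0)|,t)$ for all trajectories and a single function $\beta$ of class $\mathcal{KL}$. It is {\em globally uniformly exponentially stable} (GUES) if one can take $\beta(s,t)=Mse^{-\lambda t}$ with $\lambda>0$.

\begin{definition}
Let $F(\xi)=\co\{g(\xi,\gamma):\gamma\in\Gamma,\ h(\xi,\gamma)=0\}$, a possibly empty set. A locally Lipschitz function $z$ on an interval is a {\em silent solution} if $\dot z\in F(z)$ a.e. We put $E=\{\xi:0\in F(\xi)\}$.
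\end{definition}
The set $E$ is closed because $\Gamma$ is compact. Its points are equilibria of convex combinations of the subsystems.

For $1\le k\le n+1$, let $\W_k$ be the manifold of the tuples $(u_1,\dots,u_k,\gamma_1,\dots,\gamma_k)$ with $u_i>0$, $\sum_iu_i=1$ and pairwise distinct $\gamma_i\in P$.

\begin{definition}
A {\em silent arc of order $N$} consists of a smooth curve $(u_i(s),\gamma_i(s))_{i\le k}$ in some $\W_k$, defined near $s=0$ and with $\gamma_i(0)\in\Gamma$, together with a solution of
\begin{equation}\label{arc}
\xi'(s)=\sum_{i=1}^ku_i(s)\,g(\xi(s),\gamma_i(s))
\end{equation}
such that $h(\xi(s),\gamma_i(s))=O(s^{N+1})$ for $i=1,\dots,k$. We call $\xi(0)$ its {\em base point} and $\xi'(0)$ its {\em velocity}. The set of base points of the silent arcs of order $N$ with nonzero velocity is denoted by $Z_N$.
\end{definition}

\begin{remark}
The condition on $h$ is a finite system of equations in $\xi(0)$ and the Taylor coefficients of $u_i$ and $\gamma_i$. If $\Gamma$ is finite and the data are polynomial, $E$ and $Z_N$ are therefore semialgebraic and can be computed by quantifier elimination. For $r=0$ and $k=1$ the equations say that the Lie derivatives of $h$ along $g$ vanish up to order $N$, as in \cite[Remark 4.1]{MG}.
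\end{remark}

Throughout, {\em almost every polynomial} means every polynomial of degree at most $(n+1)^2$, with the indicated variables and matrix values, outside a set of Lebesgue measure zero. These polynomials will be added to arbitrary smooth data, so our statements are prevalent in the sense of \cite{HSY}. The exceptional set never depends on the signal or on the initial state.

\section{Invariance results under arbitrary switching}
We begin with the passage to the convexified system, which is well known in several forms (see \cite{BJN,MG18}).

\begin{lem}\label{limit}
Let $(x_j,\sigma_j)$ be trajectories on $[a,b]$ such that the $x_j$ are uniformly bounded and $\int_a^b|h(x_j,\sigma_j)|\,dt\to0$. Then a subsequence of $\{x_j\}$ converges uniformly to a silent solution.
\end{lem}
{\bf Proof.} Put $\eta_j(t)=\int_a^t|h(x_j,\sigma_j)|$. The pairs $(x_j,\eta_j)$ are uniformly Lipschitz solutions of
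\[
(\dot x,\dot\eta)\in\co\{(f(x,\gamma),|h(x,\gamma)|):\gamma\in\Gamma\}.
\]
The right-hand side is continuous and has compact convex values, so uniform limits of solutions are solutions \cite{AC}. Hence a subsequence converges to a solution $(z,0)$. A convex combination whose last component is zero involves only indices with $h=0$, and for these $f=g$. \qed

The weights and indices that generate a silent solution are only measurable, so they cannot be differentiated. The next result removes this obstacle.

\begin{lem}\label{formal}
Let $\W$ be a manifold and let $G:\R^n\times\W\to\R^n$ and $\Psi:\R^n\times\W\to\R^q$ be smooth. Let $z$ be locally Lipschitz on an interval, let $T$ be a measurable subset of that interval, and let $w:T\to\W$ be measurable. Suppose that
\[
\dot z=G(z,w),\qquad\Psi(z,w)=0\qquad\mbox{a.e. on }T.
\]
Then for almost every $t\in T$ there is a smooth curve $(\xi(s),\omega(s))$ such that $(\xi(0),\omega(0))=(z(t),w(t))$, $\xi'=G(\xi,\omega)$, and $\Psi(\xi(s),\omega(s))$ is flat at $s=0$.
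\end{lem}
{\bf Proof.} See the Appendix. \qed

\begin{prop}\label{arcs}
Let $z$ be locally Lipschitz and suppose that $\dot z\in F(z)$ a.e. on a measurable set $T$. Then for almost every $t\in T$ there is an arc, silent of every order, with base point $z(t)$ and velocity $\dot z(t)$.
\end{prop}
{\bf Proof.} By Carath\'eodory's theorem and Filippov's selection lemma \cite{AC}, there are measurable $u_i(t)\ge0$ and $\gamma_i(t)\in\Gamma$, $i\le n+1$, such that a.e. on $T$
\[
\sum_iu_i=1,\qquad h(z,\gamma_i)=0,\qquad\dot z=\sum_iu_ig(z,\gamma_i).
\]
Discard the null weights and merge equal indices. This splits $T$ into finitely many measurable sets, on each of which we have a measurable map into one $\W_k$. Apply Lemma \ref{formal} with $G=\sum_iu_ig(\xi,\gamma_i)$ and $\Psi=(h(\xi,\gamma_i))_{i\le k}$. \qed

\begin{theorem}\label{inv}
Let $(x,\sigma)$ be a precompact trajectory of (\ref{ss}) such that $\int_t^{t+1}|y|\to0$ as $t\to\infty$. Then every point of $\Omega(x)$ lies on a silent solution $z:\R\to\Omega(x)$, and
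\[
x\to E\cup\overline{Z_N}\qquad\mbox{for every }N\in\N .
\]
\end{theorem}
{\bf Proof.} Let $x(s_j)\to\xi$ with $s_j\to\infty$. By Lemma \ref{limit} and a diagonal argument, a subsequence of $x(s_j+\cdot)$ converges locally uniformly to a silent solution $z:\R\to\Omega(x)$ with $z(0)=\xi$. For almost every $t$, either $\dot z(t)=0$ and $z(t)\in E$, or $\dot z(t)\ne0$ and $z(t)\in Z_N$ by Proposition \ref{arcs}. By continuity, $\xi$ belongs to the closed set $E\cup\overline{Z_N}$. \qed

We now show that silent arcs are exceptional when $p>r$. We use the parametric transversality theorem \cite{Hirsch} in the following form.

\begin{lem}\label{trans}
Let $M$ be a manifold of dimension $a$, and let $\Phi$ be a smooth map from an open subset of $M\times\R^b$ to $\R^c$. Suppose that at each zero of $\Phi$ the derivative with respect to $\theta\in\R^b$ is onto. Then for almost every $\theta$ the zero set of $\Phi(\cdot,\theta)$ is empty if $a<c$, and countable if $a=c$.
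\end{lem}

We also need the following polynomials. Given $k\le n+1$ distinct points of $\R^\nu$, let $\chi_i$ be a polynomial of degree at most $n(n+1)$ that equals $1$ at the $i$-th point and vanishes at the others together with its derivatives up to order $n$. A product of $(n+1)$-th powers of affine functions will do.

In the next theorem $\hat h$ is a given output with any number of components, and $h$ consists of $p$ generic combinations of them.

\begin{theorem}\label{gen}
Let $p>r$. Let $g$, $\hat h:\R^n\times P\to\R^l$ and $\Theta_0:\R^n\times P\to\R^{p\times l}$ be smooth, and let $\Pi$ be a linear map on $\R^n$. Put
\[
h=(\Theta_0+\Theta_1)\hat h,\qquad\C=\{\xi:\hat h(\xi,\gamma)=0\mbox{ for some }\gamma\in\Gamma\}.
\]
For almost every polynomial $\Theta_1$ in $(\Pi\xi,\gamma)$, each silent arc of order $n$ has its base point in $\C$ or its velocity in $\ker\Pi$.

In particular, if $\Pi$ is the identity, then $Z_n\subset\C$ and every silent solution is constant or contained in $\C$.
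\end{theorem}
{\bf Proof.} Fix $k$ and a chart of $P$ for each $\gamma_i$. Countably many such choices cover all arcs. Take as variables the point $\xi(0)$, the derivatives at $0$ of orders $0,\dots,n-1$ of $u=(u_i)$, and those of orders $0,\dots,n$ of the $\gamma_i$. Since $\sum_iu_i=1$, their number is
\[
a=n+(k-1)n+kr(n+1).
\]
By (\ref{arc}) they determine the derivatives of $\xi$ up to order $n$, independently of $\Theta_1$. Let $M$ be the open set of these variables where the $\gamma_i(0)$ are distinct, $\hat h(\xi(0),\gamma_i(0))\ne0$ for all $i$, and $\Pi\xi'(0)\ne0$. Let $\Phi$ list the derivatives at $0$, of orders $0,\dots,n$, of the functions $h(\xi(s),\gamma_i(s))$. It has
\[
c=kp(n+1)\ge kr(n+1)+kn+k>a
\]
components. An arc that violates the statement gives a zero of $\Phi$ in $M$. By Lemma \ref{trans}, it suffices to show that the affine map $\Theta_1\mapsto\Phi$ is onto at each point of $M$.

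Fix $i$ and a row index $\alpha\le p$. Choose $\beta\le l$ with $\hat h_\beta(\xi(0),\gamma_i(0))\ne0$ and a linear form $\lambda$ with $\lambda\Pi\xi'(0)\ne0$. For $e=0,\dots,n$, add to the entry $(\alpha,\beta)$ of $\Theta_1$ the polynomial
\[
\chi_i(\gamma)\,\big(\lambda\Pi(\xi-\xi(0))\big)^e ,
\]
whose degree is less than $(n+1)^2$. This changes $h_\alpha(\xi(s),\gamma_i(s))$ by a function that vanishes at $0$ to order exactly $e$. It changes the functions belonging to the other rows or to the other indices by $O(s^{n+1})$. These variations span $\R^c$, as required.

Now let $\Pi$ be the identity and let $z$ be a silent solution. By Proposition \ref{arcs}, $\dot z=0$ a.e. on $\{t:z(t)\notin\C\}$. This set is open because $\C$ is closed. So $z$ is constant on each of its components, and by continuity the set is either empty or the whole interval. \qed

This proof uses nonlinear perturbations, so it says nothing about generic linear systems. For these a different count is needed, in which the order of differentiation depends on the arc.

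\begin{theorem}\label{genlin}
Let $p>r$, and let $A_0:P\to\R^{n\times n}$ and $C_0:P\to\R^{p\times n}$ be smooth. Put $A=A_0+S$, $C=C_0+C_1$, $g(\xi,\gamma)=A(\gamma)\xi$ and $h(\xi,\gamma)=C(\gamma)\xi$. For almost every pair formed by a constant skew-symmetric matrix $S$ and a polynomial $C_1$ in $\gamma$, the following hold.
\begin{enumerate}
\item No silent arc of order $n$ has a nonzero base point.
\item For each continuous $L:P\to\R^{n\times p}$ there is $\delta>0$ such that all trajectories of $\dot x=(A(\sigma)-L(\sigma)C(\sigma))x$ satisfy
\begin{equation}\label{obs}
\int_0^1|C(\sigma(t))x(t)|^2\,dt\ge\delta|x(0)|^2 .
\end{equation}
\end{enumerate}
\end{theorem}
{\bf Proof.} Consider a silent arc of order $n$ with $|\xi(0)|=1$, and write $\xi_j=\xi^{(j)}(0)$. Let $d\in\{1,\dots,n\}$ be the least integer such that $\xi_d$ belongs to $U={\rm span}\{\xi_0,\dots,\xi_{d-1}\}$. Then $\dim U=d$.

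Fix $k$, $d$ and charts of $P$. Take as variables $\xi_0$ and the derivatives at $0$ of orders $0,\dots,d-1$ of $u$ and of the $\gamma_i$. Their number is
\[
a=(n-1)+(k-1)d+krd .
\]
Together with $S$ they determine $\xi_1,\dots,\xi_d$. We work on the open set where the $\gamma_i(0)$ are distinct and a fixed $d\times d$ minor of $[\xi_0,\dots,\xi_{d-1}]$ is nonzero. The arc satisfies two groups of equations.
\begin{itemize}
\item[(a)] The $kpd$ equations that express $C(\gamma_i(s))\xi(s)=O(s^d)$ for $i\le k$.
\item[(b)] The $n-d$ equations that express $\xi_d\in U$. To write them, subtract from $\xi_d$ the vector of $U$ that agrees with it in the rows of the chosen minor, and equate the other $n-d$ components to zero.
\end{itemize}
With $c=kpd+n-d$ we have
\[
c-a=kd(p-r-1)+1\ge1 .
\]
So 1. follows from Lemma \ref{trans} once we check surjectivity with respect to $(S,C_1)$.

Adding $\chi_i(\gamma)K$ to $C_1$, with $K\in\R^{p\times n}$, affects neither (b) nor the equations (a) for the other indices. It changes $C(\gamma_i(s))\xi(s)$ by $\chi_i(\gamma_i(s))K\xi(s)$. As $\xi_0,\dots,\xi_{d-1}$ are independent, the derivatives of orders $0,\dots,d-1$ of this function can be prescribed at will. Thus $C_1$ controls the equations (a).

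Next let $\eta\in U$ be orthogonal to $\xi_0,\dots,\xi_{d-2}$, with $\eta^T\xi_{d-1}=1$. For $v\in U^\perp$, add $S_v=v\eta^T-\eta v^T$ to $S$. Since $\sum_iu_i=1$, this adds $S_v\xi$ to the right-hand side of (\ref{arc}). We have $S_v\xi_j=0$ for $j\le d-2$ and $S_v\xi_{d-1}=v$. Differentiating (\ref{arc}) and using induction, we find that $\xi_0,\dots,\xi_{d-1}$ are unchanged and that $\xi_d$ becomes $\xi_d+v$. Thus $S$ controls (b) without affecting (a), and 1. is proved.

If 2. failed, there would be trajectories with $|x_j(0)|=1$ for which the integrals in (\ref{obs}) tend to $0$. Lemma \ref{limit} would give a silent solution with $|z(0)|=1$, and Proposition \ref{arcs} would contradict 1. \qed

\section{Convergence and stability results}
\subsection{Convergence results}
Let $V:\R^n\times P\to\R$, $g$ and $B:\R^n\times P\to\R^{n\times l}$ be smooth, and let $\nabla V$ be the gradient with respect to the state. Suppose that $\nabla V^Tg\le0$. The columns of $B$ are the directions in which damping may act. We consider the damped system
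\begin{equation}\label{damped}
\dot x=g(x,\sigma)-B\,\Theta^T\Theta\,B^T\nabla V(x,\sigma),\qquad\Theta=\Theta_0+\Theta_1,
\end{equation}
where $B$ and the $p\times l$ matrix $\Theta$ are evaluated at $(x,\sigma)$, and $\Theta_0$ is any smooth map. This is the damping of Jurdjevic and Quinn \cite{JQ}, applied through $p$ channels. It includes port-Hamiltonian systems with switched interconnection and damping.

System (\ref{damped}) is of the form (\ref{ss}), with $\hat h=B^T\nabla V$ and $h=\Theta\hat h$, and
\begin{equation}\label{diss}
\nabla V^Tf\le-|h|^2 .
\end{equation}
Let $\C$ be as in Theorem \ref{gen}. If $B$ is the identity and $V$ does not depend on $\gamma$, then $\C$ is the set of critical points of $V$.

\begin{as}\label{mono}
The trajectory $(x,\sigma)$ of (\ref{damped}) is precompact, and $V(x(t),\sigma(t))$ is nonincreasing.
\end{as}
If $V$ does not depend on $\gamma$, monotonicity holds for every signal. In general it is the condition on multiple Lyapunov functions used in \cite{MG}, and it may result from state-dependent switching.

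\begin{theorem}\label{conv}
Let $p>r$.
\begin{enumerate}
\item For almost every polynomial $\Theta_1$ in $(\xi,\gamma)$, each trajectory that satisfies Assumption \ref{mono} has $x\to\C\cup E$.
\item Replace $g$ by $g+J\nabla V$, where $J$ is a polynomial in $\gamma$ with skew-symmetric values. For almost every $(\Theta_1,J)$, the conclusion of {\rm 1.} holds and $E\setminus\C$ is countable. It is empty if $p\ge r+2$.
\item In the situation of {\rm 2.}, if $\C$ is countable, each such trajectory converges to a single point.
\end{enumerate}
\end{theorem}
{\bf Proof.} By (\ref{diss}) and Assumption \ref{mono}, $\int_0^\infty|y|^2<\infty$, so Theorem \ref{inv} applies. Theorem \ref{gen} gives $\overline{Z_n}\subset\C$, and 1. follows. The same holds for almost every $(\Theta_1,J)$, since $J$ can be carried as an additional parameter in the proof of Theorem \ref{gen}.

A point $\xi\in E\setminus\C$ satisfies, for some element of some $\W_k$,
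\[
h(\xi,\gamma_i)=0\quad(i\le k),\qquad\sum_iu_i\big(g(\xi,\gamma_i)+J(\gamma_i)\nabla V(\xi,\gamma_i)\big)=0,
\]
with all $\hat h(\xi,\gamma_i)\ne0$. In particular $\partial_jV(\xi,\gamma_1)\ne0$ for some $j$. Work on the open set where these inequalities hold, and omit the $j$-th component of the last equation. This leaves $kp+n-1$ equations in $n+k-1+kr$ variables.

Adding $\chi_i(\gamma)K$ to $\Theta_1$ changes only $h(\xi,\gamma_i)$, and by an arbitrary vector. Adding $\chi_1(\gamma)J'$ to $J$ changes only the sum, by $u_1J'\nabla V(\xi,\gamma_1)$. As the skew-symmetric matrix $J'$ varies, this vector fills the hyperplane orthogonal to $\nabla V(\xi,\gamma_1)$, which projects onto the $n-1$ retained components. The number of equations exceeds the number of variables by $k(p-r-1)$, so Lemma \ref{trans} gives 2.

Finally, a countable connected subset of $\R^n$ has at most one point. Applied to $\Omega(x)$, this gives 3. \qed

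The theory also applies when the physics constrains the damping. Consider a mechanical system with position $q\in\R^l$, momentum $\mu\in\R^l$ and smooth energy $V=\frac12\mu^TM(q)^{-1}\mu+U(q)$, where $M(q)$ is positive definite:
\begin{equation}\label{mech}
\dot q=M(q)^{-1}\mu,\qquad\dot\mu=-\partial_qV+G(q,\mu,\sigma)\dot q-\Theta(q,\sigma)^T\Theta(q,\sigma)\dot q .
\end{equation}
Here $G$ is an arbitrary smooth skew-symmetric matrix of gyroscopic forces.

\begin{corollary}
Let $p>r$. For almost every polynomial $\Theta_1$ in $(q,\gamma)$, every precompact trajectory of (\ref{mech}) tends to the set $\{\mu=0,\ \nabla U(q)=0\}$, whatever the switching signal.
\end{corollary}
{\bf Proof.} Apply Theorem \ref{gen} with $\hat h=M^{-1}\mu$ and $\Pi(q,\mu)=(q,0)$. By Proposition \ref{arcs}, a silent solution satisfies $\hat h=0$ or $\dot q=0$ at almost every time. Both mean $\mu=0$. Hence $\mu\equiv0$ and $0=\dot\mu=-\nabla U(q)$. Now use Theorem \ref{inv}. \qed

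\subsection{Stability criteria}
For almost every damping, stability under all signals is decided by a static condition.

\begin{theorem}\label{guas}
Let $p>r$. Suppose that $V$ is independent of $\gamma$, positive definite and radially unbounded, and that $\C=\{0\}$. For almost every polynomial $\Theta_1$ in $(\xi,\gamma)$, the following are equivalent.
\begin{enumerate}
\item System (\ref{damped}) is GUAS.
\item The origin is globally asymptotically stable for every convex combination of the subsystems.\item No convex combination of the subsystems has a nonzero equilibrium.
\end{enumerate}
If $p\ge r+2$ and $g$ is replaced by $g+J\nabla V$, they hold for almost every $(\Theta_1,J)$.
\end{theorem}
{\bf Proof.} Solutions of a convex combination are locally uniform limits of switched solutions, so 1. implies 2. Clearly 2. implies 3.

Assume 3. and let $0<a<b$. We claim that there is $\delta>0$ such that $V(x(1))\le V(x(0))-\delta$ for every trajectory with $a\le V(x(0))\le b$. Otherwise (\ref{diss}) and Lemma \ref{limit} give a silent solution with $z(0)\ne0$. By Theorem \ref{gen} it is constant, so $z(0)\in E$, which contradicts 3. The claim gives uniform attractivity, and $V$ gives uniform stability and boundedness. Hence 1. holds.

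By (\ref{diss}), an equilibrium of a convex combination belongs to $E$. So the last assertion follows from part 2 of Theorem \ref{conv}. \qed

\begin{remark}
For $p=r+1$, condition 3. can fail on an open set of systems. An example is the scalar equation $\dot x=-\Theta(x)^2x$ when $\Theta$ has a simple zero at $x=1$.
\end{remark}

For linear systems no static condition is needed, and the threshold $p>r$ is exact.

\begin{theorem}\label{lin}
Consider the system $\dot x=(A(\sigma)-C(\sigma)^TC(\sigma))x$.
\begin{enumerate}
\item Let $p>r$, and let $A=A_0+S$ and $C=C_0+C_1$ be as in Theorem \ref{genlin}, with $A_0+A_0^T\le0$. Then the system is GUES for almost every $(S,C_1)$.
\item Let $1\le p\le r$ and $n=2$, and suppose that $\Gamma$ has an interior point in $P$. Among the smooth pairs $(A,C)$ with $A$ skew-symmetric there is a nonempty set, open for uniform convergence on $\Gamma$, on which every convex combination of the subsystems is Hurwitz and yet some trajectory does not tend to $0$.
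\end{enumerate}
\end{theorem}
{\bf Proof.} In case 1., $\frac{d}{dt}|x|^2\le-2|Cx|^2$. So (\ref{obs}) with $L=C^T$ gives $|x(t+1)|^2\le(1-2\delta)|x(t)|^2$ for all $t\ge0$.

For 2., choose smooth functions $\varphi,\eta_2,\dots,\eta_p$ on $P$ that map a closed $p$-dimensional cell of $\Gamma$ homeomorphically onto $[-4,4]\times[-1,1]^{p-1}$. Let $C_*$ have first row $(-\sin\varphi,\cos\varphi)$ and $j$-th row $\eta_j(\cos\varphi,\sin\varphi)$ for $j\ge2$. Consider the pairs such that, on $\Gamma$,
\[
\|C-C_*\|<\tfrac13,\qquad A=\omega(\gamma)\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad\omega>0 .
\]
Since $C(\gamma)\ne0$, every convex combination of the subsystems has negative trace and positive determinant, so it is Hurwitz.

For $\xi=(\cos\alpha,\sin\alpha)$ with $|\alpha|\le\pi$ we have
\[
C_*\xi=\big(\sin(\alpha-\varphi),\ \eta_2\cos(\alpha-\varphi),\dots,\eta_p\cos(\alpha-\varphi)\big).
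\]
On the subcell $|\varphi-\alpha|\le1/2$, each component has opposite signs, and modulus greater than $1/3$, on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem, $C(\gamma)\xi=0$ for some $\gamma\in\Gamma$.

Let $t_1=0$, $t_{j+1}=t_j+1/j$ and $x(0)\neq0$. On $[t_j,t_{j+1})$ use an index $\gamma$ with $C(\gamma)x(t_j)=0$. There $|C(\gamma)x(t)|\le K|x(t_j)|/j$ for a constant $K$, so
\[
|x(t_{j+1})|^2\ge(1-2K^2j^{-3})|x(t_j)|^2 .
\]
Since $x$ never vanishes and $\sum_j j^{-3}<\infty$, it does not tend to $0$. \qed

We turn to subsystems that share dampers. Let $\Gamma=\{1,\dots,m\}$, and for each $\gamma$ let $D_\gamma\subset\{1,\dots,d_0\}$ be the set of dampers active in mode $\gamma$. Consider
\begin{equation}\label{shared}
\dot x=A_\sigma x,\qquad A_\gamma=S_\gamma-\sum_{a\in D_\gamma}c_ac_a^T .
\end{equation}
The parameters are the skew-symmetric matrices $S_\gamma$ and the vectors $c_a\in\R^n$. For $I\subset\Gamma$ put $D(I)=\bigcup_{\gamma\in I}D_\gamma$.

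\begin{definition}
A nonempty set $I\subset\Gamma$ is {\em well damped} if $|D(I)|\ge\min\{|I|,n\}$.
\end{definition}

Let $e_\sigma(t)\in\R^m$ be the coordinate vector of index $\sigma(t)$. We call $u$ a {\em limit} of $\sigma$ if $e_\sigma(s_j+\cdot)\to u$ weakly-$*$ in $L^\infty([0,\infty),\R^m)$ for some $s_j\to\infty$. The support of $u(t)$ is the set $\{\gamma:u_\gamma(t)>0\}$.

\begin{theorem}\label{hall}
There is a nonzero polynomial $\Delta$ in the parameters of (\ref{shared}) such that the following hold.
\begin{enumerate}
\item Suppose that every limit of $\sigma$ has well damped support on a set of times of positive measure. If $\Delta\ne0$, all solutions corresponding to $\sigma$ tend to $0$.
\item If every nonempty $I\subset\Gamma$ is well damped and $\Delta\ne0$, the system is GUES.
\item If some nonempty $I\subset\Gamma$ is not well damped, there is a nonempty open set of parameters for which some trajectory does not tend to $0$.
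\end{enumerate}
\end{theorem}
{\bf Proof.} We first find $\Delta$ such that, when $\Delta\ne0$ and $I$ is well damped, no locally Lipschitz $z$ satisfies
\begin{equation}\label{slide}
z\ne0,\qquad\dot z\in\co\{S_\gamma z:\gamma\in I\},\qquad c_a^Tz=0\quad(a\in D(I))
\end{equation}
on a set of positive measure. If $|D(I)|\ge n$, it is enough that the determinant of $n$ of these vectors $c_a$ be nonzero. If $|D(I)|\ge|I|$, choose an injection $\iota:I\to D(I)$. Consider the system with index set $I$, $r=0$, $p=1$, $g=S_\gamma\xi$ and $h=c_{\iota(\gamma)}^T\xi$. The parameters for which it has a silent arc of order $n$ with nonzero base point form a semialgebraic set. This set has measure zero by Theorem \ref{genlin} and Fubini's theorem, so a nonzero polynomial vanishes on it. For all other parameters, Proposition \ref{arcs} excludes (\ref{slide}). Let $\Delta$ be the product of these polynomials over the well damped sets $I$.

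To prove 1., suppose that the nonincreasing function $|x(t)|$ tends to $\rho>0$. Along some sequence $s_j\to\infty$ we have $x(s_j+\cdot)\to z$ locally uniformly and $e_\sigma(s_j+\cdot)\to u$ weakly-$*$. Then $\dot z=\sum_\gamma u_\gamma A_\gamma z$ and $|z|\equiv\rho$. Differentiating $|z|^2$ gives
\[
\sum_\gamma u_\gamma\sum_{a\in D_\gamma}(c_a^Tz)^2=0\qquad\mbox{a.e.}
\]
So (\ref{slide}) holds at almost every time at which the support of $u$ is $I$. By hypothesis these times have positive measure for some well damped $I$, a contradiction.

For 2., suppose that there are trajectories with $|x_j(0)|=1$ and $|x_j(1)|\to1$. The same passage to the limit on $[0,1]$ gives a contradiction, because every support is now well damped. Hence all transition matrices over a unit of time have norm at most a constant less than $1$.

For 3., let $q=|D(I)|<\min\{|I|,n\}$. If $q=0$, a constant signal with value in $I$ preserves $|x|$. Let $q\ge1$ and pick distinct modes $\gamma_0,\dots,\gamma_q\in I$. Take a skew-symmetric matrix $S'$ of size $n-1$ and rank at least $n-2$. It has a nonsingular submatrix of size $n-1-q$, possibly empty, with rows $R_1$ and columns $R_2$.

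Regard $\R^{n-1}$ as $e_n^\perp\subset\R^n$. Let the $c_a$, $a\in D(I)$, be the $q$ coordinate vectors of $\R^{n-1}$ with index outside $R_2$. Let $v_0,\dots,v_q$ be the vertices of a simplex with barycenter $0$ in the span of the $q$ coordinate vectors of $\R^{n-1}$ with index outside $R_1$. Put
\[
S_{\gamma_i}={\rm diag}(S',0)+v_ie_n^T-e_nv_i^T .
\]
For $\xi=(\xi',1)$ and $\sum_iu_i=1$, consider the equations $c_a^T\xi=0$, $a\in D(I)$, together with the vanishing of the first $n-1$ components of $\sum_iu_iS_{\gamma_i}\xi$. These are $n-1+q$ equations in as many unknowns. At the chosen parameters the second group reads $S'\xi'+\sum_iu_iv_i=0$. So the system is affine, and its only solution is $\xi'=0$, $u_i=1/(q+1)$. By the implicit function theorem, there is a solution with all $u_i>0$ for all nearby parameters.

For such a solution the last component of $\sum_iu_iS_{\gamma_i}\xi$ also vanishes, by skew-symmetry. Hence $\bar A\xi=0$ for $\bar A=\sum_iu_iA_{\gamma_i}$. On each interval $[j,j+1]$, $j\ge0$, switch so fast that the transition matrix is within $2^{-j-2}$ of $e^{\bar A}$. Transition matrices have norm at most $1$, so the solution that starts at $\xi$ satisfies $|x(j)-\xi|\le|\xi|/2$ for all $j$. \qed

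\begin{remark}
For $n\ge m$, Hall's theorem \cite{Hall} shows that all nonempty sets are well damped if and only if one can choose pairwise distinct dampers $\iota(\gamma)\in D_\gamma$. System (\ref{simple}) is the case $D_\gamma=\{\gamma\}$. If all dampers act in all modes, generic stability requires exactly $\min\{m,n\}$ of them.
\end{remark}

\begin{remark}
Part 1 of Theorem \ref{hall} shows what each of the restrictions in \cite{MG} contributes for generic systems. Under an average dwell time the limits of $\sigma$ are switching signals \cite[Lemma 3.2]{MG}. Their supports are singletons, so it is enough that every mode have a damper, even the same one. Under a dwell time and the ergodicity condition, every limit visits every mode, so one damped mode is enough. If the transitions only have to follow a directed graph, the signal eventually remains in one strongly connected component, so only the subsets of those components need to be well damped.
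\end{remark}

Theorem \ref{genlin} does not require $A$ to be dissipative. Combined with a standard observer for state-affine systems \cite{HL}, it yields state estimation without a dwell time.

\begin{corollary}
Let $(A,C)$ satisfy the conclusions of Theorem \ref{genlin}, and let $\lambda>0$. For $\dot x=A(\sigma)x$, $y=C(\sigma)x$, consider the observer
\[
\dot{\hat x}=A\hat x+Q^{-1}C^T(y-C\hat x),\qquad\dot Q=-2\lambda Q-A^TQ-QA+C^TC,
\]
where $Q(0)$ is the identity and $A$ and $C$ are evaluated at $\sigma(t)$. There is $M$ such that $|x(t)-\hat x(t)|\le Me^{-\lambda t}|x(0)-\hat x(0)|$ for every switching signal.
\end{corollary}
{\bf Proof.} Let $\Phi$ be the transition matrix of $A(\sigma)$. Then
\[
\xi^TQ(t)\xi=e^{-2\lambda t}|\Phi(0,t)\xi|^2+\int_0^te^{-2\lambda(t-s)}|C(\sigma(s))\Phi(s,t)\xi|^2\,ds .
\]
Use the first term for $t\le1$, and (\ref{obs}) with $L=0$ on $[t-1,t]$ for $t\ge1$. This gives $\xi^TQ(t)\xi\ge\alpha|\xi|^2$, with $\alpha>0$ independent of $t$ and $\sigma$. The error $e=x-\hat x$ satisfies $\frac{d}{dt}(e^TQe)=-2\lambda e^TQe-|Ce|^2$, and the estimate follows. \qed

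\section{Conclusions}
We have shown that, for almost every damping, LaSalle's principle gives convergence under arbitrary switching as soon as each subsystem has more damping channels than the dimension of the index set. For linear systems this threshold is exact, and when dampers are shared it is replaced by a necessary and sufficient condition of Hall type. Above these thresholds, dwell-time and observability hypotheses are needed only on a null set of systems.

Our results do not decide the stability of the systems in that null set, and they give no explicit decay rates. For a given system, Theorem \ref{inv} provides a sufficient test that involves finitely many derivatives.

\appendix
\section{Proof of Lemma \ref{formal}}
It suffices to show that every set $T'\subset T$ of positive measure has a subset of positive measure on which the conclusion holds. Indeed, a maximal disjoint family of such subsets is countable and covers $T$ up to a null set. We shall shrink $T'$ several times, always keeping its measure positive. We may assume that $T'$ lies in a compact interval on which $z$ is Lipschitz, and that the two equations hold at all points of $T'$. Put $\zeta(t)=(z(t),w(t))$.

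{\em Step 1: a minimal submanifold.} Among the embedded submanifolds of $\R^n\times\W$ that contain $\zeta(t)$ for a set of $t\in T'$ of positive measure, choose one, $Y$, of least dimension $d$. Shrink $T'$ so that $\zeta(T')\subset Y$. We claim:
\begin{itemize}
\item[(F)] If $\phi$ is a smooth function on a chart of $Y$, then $\phi$ is flat at $\zeta(t)$ for almost every $t\in T'$ such that $\zeta(t)$ lies in the chart and $\phi(\zeta(t))=0$.
\end{itemize}
A zero of $\phi$ at which $\phi$ is not flat lies, for some multi-index $\kappa$, in the set where $\partial^\kappa\phi=0$ and the differential of $\partial^\kappa\phi$ is nonzero. These are countably many submanifolds of dimension $d-1$. By minimality, $\zeta$ visits each of them on a null subset of $T'$. This proves (F).

{\em Step 2: coordinates.} Let ${\rm pr}:Y\to\R^n$ be the projection onto the state. Shrink $T'$ so that the rank of its differential at $\zeta(t)$ is a constant $\rho$. Near each of these points, $\rho$ components of ${\rm pr}$ can be completed to a chart of $Y$, and countably many such charts suffice. After shrinking $T'$ and permuting the coordinates of $\R^n$, we thus have a chart $(\alpha,\beta)\in\R^\rho\times\R^{d-\rho}$ in which
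\[
{\rm pr}(\alpha,\beta)=(\alpha,\psi(\alpha,\beta)),
\]
and $\zeta(t)=(\alpha(t),\beta(t))$ lies in a fixed compact box of this chart for all $t\in T'$. Since the rank is $\rho$, $\partial_\beta\psi$ vanishes at $\zeta(t)$. By (F) we may assume that it is flat there. Taylor's formula then gives a constant $K$ such that
\begin{equation}\label{flat}
|\psi(\alpha(t'),\beta(t'))-\psi(\alpha(t'),\beta(t))|\le K|\beta(t')-\beta(t)|^{d+1}\qquad(t,t'\in T').
\end{equation}
Write $z=(z_1,z_2)$ and $G=(G_1,G_2)$ according to $\R^n=\R^\rho\times\R^{n-\rho}$, so that $z_1(t)=\alpha(t)$ and $z_2(t)=\psi(\zeta(t))$. Define on the chart
\[
R=G_2-(\partial_\alpha\psi)\,G_1 .
\]

{\em Step 3: $R(\zeta(t))=0$ for almost every $t\in T'$.} This does not follow from the chain rule, because $\beta(t)$ is only measurable. Suppose that it is false. By Egorov's theorem there are $c>0$ and a set $T''\subset T'$ of positive measure such that $|R(\zeta(t))|\ge2c$ on $T''$ and
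\[
z(t')-z(t)=(t'-t)\,G(\zeta(t))+o(|t'-t|)\quad\mbox{uniformly for }t\in T''.
\]
For $t,t'\in T''$ we have
\begin{eqnarray*}
\psi(\alpha(t'),\beta(t'))-\psi(\alpha(t'),\beta(t))
&=&z_2(t')-z_2(t)-\big[\psi(\alpha(t'),\beta(t))-\psi(\alpha(t),\beta(t))\big]\\
&=&(t'-t)\,R(\zeta(t))+o(|t'-t|),
\end{eqnarray*}
again uniformly. Replace $T''$ by a subset of positive measure and small diameter. Then (\ref{flat}) yields
\[
c\,|t'-t|\le K|\beta(t')-\beta(t)|^{d+1}\qquad(t,t'\in T'').
\]
Cover the range of $\beta$ by $O(\varepsilon^{-d})$ cubes of side $\varepsilon$. The times of $T''$ at which $\beta$ lies in a given cube form a set of diameter $O(\varepsilon^{d+1})$. So $T''$ has measure $O(\varepsilon)$ for all small $\varepsilon$, a contradiction.

{\em Step 4: the curve.} By Step 3 and (F), both $R$ and the restriction of $\Psi$ to $Y$ are flat at $\zeta(t)$ for almost every $t\in T'$. Fix such a $t$. Let $(\tilde\xi(s),\omega(s))\in Y$ be the integral curve through $\zeta(t)$ of the smooth vector field $\alpha'=G_1$, $\beta'=0$. Then
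\[
\tilde\xi'-G(\tilde\xi,\omega)=\big(0,-R(\tilde\xi,\omega)\big)
\]
is flat at $s=0$, and so is $\Psi(\tilde\xi,\omega)$. Let $\xi$ solve $\xi'=G(\xi,\omega(s))$ with $\xi(0)=z(t)$. By Gronwall's inequality $\xi-\tilde\xi$ is flat at $0$. Hence $\Psi(\xi,\omega)$ is flat at $0$. \qed

\begin{thebibliography}{99}
\bibitem{Aeyels} D. Aeyels, Generic observability of differentiable systems, {\em SIAM J. Control Optim.} 19 (1981), 595--603.
\bibitem{AC} J.-P. Aubin and A. Cellina, {\em Differential Inclusions}, Springer, 1984.
\bibitem{BM} A. Bacciotti and L. Mazzi, An invariance principle for nonlinear switched systems, {\em Systems Control Lett.} 54 (2005), 1109--1119.
\bibitem{BJ98} M. Balde and P. Jouan, Genericity of observability of control-affine systems, {\em ESAIM Control Optim. Calc. Var.} 3 (1998), 345--359.
\bibitem{BJ} M. Balde and P. Jouan, Geometry of the limit sets of linear switched systems, arXiv:1004.5302.
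\bibitem{BJN} M. Balde, P. Jouan and S. Naciri, Stability of uniformly bounded switched systems and observability, arXiv:1201.4078.
\bibitem{CJT} Y. Chitour, F. Jean and E. Tr\'elat, Genericity results for singular curves, {\em J. Differential Geom.} 73 (2006), 45--73.
\bibitem{GK} J.-P. Gauthier and I. Kupka, {\em Deterministic Observation Theory and Applications}, Cambridge University Press, 2001.
\bibitem{GST} R. Goebel, R. G. Sanfelice and A. R. Teel, Invariance principles for switching systems via hybrid systems techniques, {\em Systems Control Lett.} 57 (2008), 980--986.
\bibitem{GO} L. Gurvits and A. Olshevsky, On the NP-hardness of checking matrix polytope stability and continuous-time switching stability, {\em IEEE Trans. Automat. Control} 54 (2009), 337--341.
\bibitem{Hall} P. Hall, On representatives of subsets, {\em J. London Math. Soc.} 10 (1935), 26--30.
\bibitem{HL} H. Hammouri and J. de Le\'on Morales, Observer synthesis for state-affine systems, {\em Proc. 29th IEEE Conf. Decision and Control}, 1990.
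\bibitem{Hespanha} J. P. Hespanha, Uniform stability of switched linear systems: extensions of LaSalle's invariance principle, {\em IEEE Trans. Automat. Control} 49 (2004), 470--482.
\bibitem{Hirsch} M. W. Hirsch, {\em Differential Topology}, Springer, 1976.
\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, {\em Bull. Amer. Math. Soc.} 27 (1992), 217--238.
\bibitem{JN} P. Jouan and S. Naciri, Asymptotic stability of uniformly bounded nonlinear switched systems, arXiv:1210.7139.
\bibitem{JQ} V. Jurdjevic and J. P. Quinn, Controllability and stability, {\em J. Differential Equations} 28 (1978), 381--389.
\bibitem{LaSalle} J. P. LaSalle, {\em The Stability of Dynamical Systems}, SIAM, 1976.
\bibitem{Lee} T.-C. Lee, Y. Tan, Y. Su and I. Mareels, Invariance principles and observability in switched systems with an application in consensus, arXiv:2006.02021.
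\bibitem{MG06} J. L. Mancilla-Aguilar and R. A. Garc\'{\i}a, An extension of LaSalle's invariance principle for switched systems, {\em Systems Control Lett.} 55 (2006), 376--384.
\bibitem{MG} J. L. Mancilla-Aguilar and R. A. Garc\'{\i}a, Invariance principles for switched systems with restrictions, arXiv:0912.4713.
\bibitem{MG18} J. L. Mancilla-Aguilar and R. A. Garc\'{\i}a, Uniform asymptotic stability of switched nonlinear time-varying systems and detectability of reduced limiting control systems, arXiv:1711.03839.
\bibitem{SVR} U. Serres, J.-C. Vivalda and P. Riedinger, On the convergence of linear switched systems, {\em IEEE Trans. Automat. Control} 56 (2011), 320--332.
\end{thebibliography}

\end{document}
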